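# Subsonic Euler flows with large vortex sheets and swirl in axisymmetric nozzles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct steady three-dimensional subsonic solutions of the full Euler equations with contact discontinuities in general infinitely long axisymmetric nozzles. The jumps, the vorticity, the swirl and the wall slope may be arbitrarily large. The main hypotheses are that the upstream total pressure does not increase outwards and that the swirl satisfies Rayleigh's criterion. The flows have no stagnation point, and every subsonic value of the maximal Mach number is attained. If the wall angle is at most $60^\circ$, we also prove uniqueness in the whole subsonic range, and show that the maximal Mach number tends to 1 at a critical upstream Mach number.

## 1. Introduction

Consider the steady Euler equations for a polytropic gas with $\gamma>1$:
$$
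\operatorname{div}(\rho U)=0,\qquad \operatorname{div}(\rho U\otimes U)+\nabla p=0,\qquad \operatorname{div}\Big(\rho U\Big(\tfrac12|U|^2+\tfrac{\gamma p}{(\gamma-1)\rho}\Big)\Big)=0. \tag{1.1}
$$
They are posed in the nozzle $\{r<f(x)\}\subset\mathbb R^3$ with the slip condition. We assume that $f\in C^2(\mathbb R)$ is positive, $f''$ is bounded, $f(-\infty)=1$, and $f(+\infty)=f_+\in(0,\infty)$. Then $f'(\pm\infty)=0$. Put $\theta_0=\arctan\sup|f'|$.

The axial, radial and swirl velocities are $u,v,w$. We write
$$S=p/\rho^\gamma,\qquad c^2=\gamma p/\rho,\qquad \mathcal M=|U|/c,\qquad \theta=\arctan(v/u).$$
The problem is to find a subsonic flow when the incoming gas consists of coaxial streams separated by vortex sheets or entropy waves. The sheets are free boundaries.

### Previous results

*In two dimensions*, Chen, Huang, Wang and Xiang [4] solved the problem in general nozzles under sign conditions, with a Lipschitz sheet. Chen, Deng and You [5] removed the sign conditions and obtained a $C^{2,\alpha}$ sheet. Their result holds on a maximal interval of wall amplitudes, at whose finite endpoints either subsonicity or positivity of the horizontal mass flux degenerates.

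*In three dimensions*, the existence results I know for subsonic nozzle flows with contact discontinuities are all perturbations of a cylindrical sheet. They are due to Bae and Park [1], Weng and Zhang [14], Park [12], and Bae and Yoon [2]. The last paper allows a slightly perturbed wall and a background swirl below a fixed bound.

*Smooth axisymmetric flows* in general nozzles were constructed by Xie and Xin [15] in the irrotational case. Large vorticity was treated by Du and Duan [7], and with swirl by Deng, Wang and Xiang [6], under convexity conditions of the type $ru_-''\ge u_-'$ on the upstream velocity. D. Wang, T.-Y. Wang and W. Wang [13] treated flows past an obstacle under that condition. Smooth approximations of a jump violate it. Moreover, in [4, 13] the critical parameter is characterized by an alternative, only one branch of which says that the flow becomes sonic.

### Results

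Prescribe upstream profiles $u_-,w_-,S_-$ on $[0,1]$. They are piecewise $C^2$, up to the endpoints of each piece, with breakpoints $0<r_1<\dots<r_n<1$, where $n\ge0$. We assume $\inf u_->0$, $\inf S_->0$ and $w_-(0)=0$.

The upstream pressure is continuous and solves $p_-'=\rho_-w_-^2/r$. This leaves one free parameter, which we take to be the upstream Mach number $M_\infty\in(0,1)$ on the axis.

Let $(\bar u,\bar w)$ be the constant multiple of $S_-^{-1/(2\gamma)}(u_-,w_-)$ with $\bar u(0)=1$, and set
$$
B_-(r)=\frac{\bar u^2+\bar w^2}{2}+\int_0^r\frac{\bar w(s)^2}{s}\,ds,\qquad K_-(r)=\frac{r^2\bar w^2}{2}.
$$
We assume that $\bar u$ has a jump at each $r_i$, and that

**(H1)** $B_-$ is nonincreasing and $K_-$ is nondecreasing on $[0,1]$;

**(H2)** $B_-'(1)=K_-'(1)=0$.

The total pressure is an increasing function of $B_-$, and the condition on $K_-$ is Rayleigh's criterion. For example, the hypotheses hold for any finite family of uniform coaxial streams whose Mach numbers decrease outwards.

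An **admissible flow** is a bounded axisymmetric weak solution of (1.1), with the slip condition, such that:

- $\rho,p,u$ have positive lower bounds, $\mathcal M<1$ a.e., and $\operatorname{div}(\rho US)=0$;
- the flow tends to the upstream state as $x\to-\infty$, and $v\to0$ as $x\to+\infty$, both in $L^1$ on slabs of unit length.

**Theorem 1 (existence).** For each $\mu\in(0,1)$ there is $M(\mu)\in(0,\mu]$ with the following property. For every $0<M_\infty\le M(\mu)$ there is an admissible flow with $\sup\mathcal M\le\mu$, and equality holds when $M_\infty=M(\mu)$. For some $\alpha>0$ these flows satisfy:

1. The contact discontinuities are surfaces $r=R_i(x)$ with $0<R_1<\dots<R_n<f$, $R_i\in C^{1,\alpha}(\mathbb R)$ and $R_i(-\infty)=r_i$.
2. In each of the $n+1$ layers, the flow is continuous up to the boundary and is a classical solution off the axis. The pressure is $C^\alpha$ on the closed nozzle.
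3. $\inf u>0$ and $|\theta|\le\theta_0$.
4. As $x\to\pm\infty$, the flow converges to columnar ($x$-independent) flows, uniformly away from the sheets.

The normalized mass flux
$$
J(\mathcal M)=\mathcal M\Big(\frac{\gamma+1}{2+(\gamma-1)\mathcal M^2}\Big)^{\frac{\gamma+1}{2(\gamma-1)}}
$$
increases from $0$ to $1$ on $[0,1]$.

**Theorem 2 (uniqueness).** For each $M_\infty$ there is at most one admissible flow with $J(\mathcal M)\le2\cos\theta$ a.e.

This class contains every admissible flow with $|\theta|\le60^\circ$. For arbitrarily steep walls, it contains the flows of Theorem 1 when $J(\mu)\le2\cos\theta_0$.

**Theorem 3 (critical Mach number).** Let $\theta_0\le60^\circ$. There is $M_c\in(0,1]$ such that for each $M_\infty\in(0,M_c)$ there is exactly one admissible flow with $|\theta|\le60^\circ$. Its maximal Mach number is continuous in $M_\infty$ and tends to $1$ as $M_\infty\uparrow M_c$.

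Theorem 3 is the analogue of Bers' theorem [3] for potential flow. Already for $n=0$, these results require no convexity condition.

**Scope.** Neither (H1) nor (H2) can simply be deleted. Take $w_-=0$ and $S_-$ constant. A subsonic columnar downstream state has constant pressure, so Bernoulli's law and conservation of mass give
$$f_+^2\le C\int_0^1(\bar u^2-\inf\bar u^2)^{-1/2}\,r\,dr,$$
with $C$ independent of $M_\infty$ and $f$. The integral is finite for $\bar u=1+r^2-r^4/2$, which violates only (H1), and for $\bar u=1-r^2/2$, which violates only (H2). For these profiles Theorem 1 fails in nozzles with a wide outlet. We do not treat sheets across which the total pressure increases outwards, or a phase at rest as in [2].

### Method

We start from the key idea of [13], which is motivated there by [6]. For an outwardly decreasing profile, the radial derivative $\psi_r$ of the stream function is a supersolution of a linear elliptic equation. The strong maximum principle, which needs no sign on the zeroth-order coefficient, then keeps $\psi_r$ positive along a continuation.

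We show that the same sign also gives estimates independent of the size of the vorticity. These are a maximum principle for $\theta$ and a Hölder estimate for the pressure, and the latter requires no lower bound on the speed (Section 3). For uniqueness we use Lagrangian coordinates, as in [4], and prove that the energy density is convex in the *logarithm* of the radius of the stream surfaces (Section 4).

Besides standard results from [9], we use two classical facts.

**(E)** In two variables, solutions of uniformly elliptic equations $a^{ij}\varphi_{ij}+b^i\varphi_i=F$ with bounded coefficients satisfy a local $C^{1,\alpha}$ estimate in terms of $\sup|\varphi|+\sup|F|$. It holds in the interior and up to $C^2$ boundary arcs on which $\varphi$ is constant ([11]; [9, §12.2]).

**(FG)** Hopf's boundary lemma holds for $\operatorname{div}(a\nabla\varphi)\le0$ in plane $C^{1,\alpha}$ domains when $a$ is positive and Hölder continuous [8].

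## 2. Reduction and approximate solutions

### The stream function

An admissible flow has a Lipschitz stream function $\psi$, with $\psi_r=r\rho u$, $\psi_x=-r\rho v$ and $\psi=0$ on the axis. Off the axis, $(x,\psi)$ are locally bi-Lipschitz coordinates. In them, the conservation laws for $S$, the total enthalpy and $rw$ say that these quantities are independent of $x$. So they are functions of $\psi$, determined by the upstream state.

We use the Munk–Prim substitution [10]: replace $(\rho,U,p)$ by $(S^{1/\gamma}\rho,S^{-1/(2\gamma)}U,p)$. This preserves (1.1), the streamlines, $\theta$ and $\mathcal M$, and it is inverted by transporting $S_-$ along streamlines. After rescaling by constants, we may therefore assume that
$$p=\frac{\rho^\gamma}{\gamma\tau},\qquad \tau=M_\infty^2,$$
and that the upstream velocities are $\bar u,\bar w$. Define the enthalpy $h$ by $\rho^{\gamma-1}=1+(\gamma-1)\tau h$. Upstream, $h=\int_0^r\bar w^2s^{-1}ds$.

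Let $\psi_-(r)$ be the upstream stream function. Put
$$\bar m=\psi_-(1),\qquad m_i=\psi_-(r_i),\qquad B=B_-\circ\psi_-^{-1},\qquad K=K_-\circ\psi_-^{-1}.$$
These depend on $\tau$. From now on, $\nabla$ and $\operatorname{div}$ act in the $(x,r)$-plane, and
$$
q^2=u^2+v^2,\quad V^2=q^2+w^2,\quad M=q/c,\quad W=w^2/c^2,\quad \beta=(1-M^2)^{-1}.
$$
We have $w^2=2K(\psi)/r^2$, and Bernoulli's law reads
$$
\frac{|\nabla\psi|^2}{2r^2\rho^2}+\frac{K(\psi)}{r^2}+h=B(\psi). \tag{2.1}
$$
It has at most one root $\rho$ with $M<1$, and this root depends smoothly on the other quantities. This includes $\tau=0$, where $\rho=1$, $c^{-2}=\tau\rho^{1-\gamma}=0$, and (2.1) defines $h$. Since
$$\rho^{\gamma-1}\big(1+\tfrac{\gamma-1}2\mathcal M^2\big)=1+(\gamma-1)\tau B,$$
subsonic densities have positive upper and lower bounds, uniformly for $\tau\in[0,1]$.

Where the flow is smooth and $\psi_r>0$, the remaining Euler equations are equivalent to
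$$
\operatorname{div}\frac{\nabla\psi}{r\rho}=r\rho g,\qquad g:=B'(\psi)-\frac{K'(\psi)}{r^2}\le0. \tag{2.2}
$$
Differentiating (2.1) gives
$$
\frac{\nabla\rho}\rho=\frac\beta{c^2}\Big(g\nabla\psi-\frac{D^2\psi\,\nabla\psi}{r^2\rho^2}+\frac{V^2}r\mathbf e_r\Big). \tag{2.3}
$$
Hence (2.2) is equivalent to
$$
\mathcal A\psi:=\Big(1-\frac{u^2}{c^2}\Big)\psi_{xx}-\frac{2uv}{c^2}\psi_{xr}+\Big(1-\frac{v^2}{c^2}\Big)\psi_{rr}-\frac{1+W}r\psi_r=r^2\rho^2g. \tag{2.4}
$$
We regard $\mathcal A$ as a linear operator with coefficients frozen at $\psi$. Its leading matrix $(a^{ij})$ has eigenvalues $1-M^2$ and $1$.

### Regularization

Let $k$ be large and $\varepsilon=1/k$. Replace $(B,K)$ by $(B(0),0)$ for $m<2\varepsilon$, and by its value at $\bar m-2\varepsilon$ for $m>\bar m-2\varepsilon$. Then convolve with a nonnegative mollifier supported in $[-\varepsilon,\varepsilon]$.

The resulting functions $B_k,K_k$ are monotone and uniformly bounded. They and their derivatives depend continuously on $\tau$. By (H2) and $w_-(0)=0$, there are $C$ and $\delta_0>0$, independent of $k$ and $\tau$, such that
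$$
K_k(m)\le Cm^2,\qquad |B_k'(m)|+|K_k'(m)|\le C(\bar m-m)\ \text{ for }\bar m-\delta_0\le m\le\bar m. \tag{2.5}
$$
We take $\delta_0$ so small that $\bar m-2\delta_0$ exceeds $0$ and every $m_i$.

Choose smooth functions $f_k$, even about $x=k$ and $x=-k$ and hence $4k$-periodic, such that
$$\inf f\le f_k\le\sup f,\qquad |f_k'|\le\tan\theta_0,\qquad |f_k''|\le C,\qquad \|f_k-f\|_{C^1[-k,k]}\to0.$$
They are obtained by flattening $f$ near $\pm k$, reflecting and mollifying. Let $\Omega_k=\{\varepsilon<r<f_k(x)\}$.

An **approximate solution** is a smooth $4k$-periodic solution of (2.1), (2.4) with data $B_k,K_k$ such that
$$
\psi=0\ \text{ on } r=\varepsilon,\qquad\psi=\bar m\ \text{ on } r=f_k,\qquad \psi_r>0\ \text{ and }\ \mathcal M<1\ \text{ on }\overline\Omega_k .
$$

**Lemma 1.** In this definition, $\psi_r\ge0$ implies $\psi_r>0$. The same holds for the data $(\sigma B_k,\sigma K_k)$ with $0\le\sigma\le1$.

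*Proof.* We have $0\le\psi\le\bar m$, $\mathcal A\psi\le0$ and $|\mathcal A(\bar m-\psi)|\le C_k(\bar m-\psi)$. Hopf's lemma gives $\psi_r>0$ on both boundary curves.

Differentiate (2.4) in $r$. The $r$-derivative of the coefficient of $\psi_{xx}$ contains the factor $u=\psi_r/(r\rho)$. Using (2.3) on the right side, we obtain
$$
a^{ij}(\psi_r)_{ij}+b\cdot\nabla\psi_r+b_0\psi_r=2r\rho^2\big(B_k'+\beta\mathcal M^2g\big)\le0. \tag{2.6}
$$
Here $b,b_0$ are locally bounded in terms of $1/r$, $\beta$ and the local $C^2$ norms of $\psi,B_k,K_k$. Since $\psi_r\ge0$, the strong maximum principle applies whatever the sign of $b_0$. ∎

**Lemma 2.** Fix $k$ and $\mu,T\in(0,1)$. One of the following holds.

(a) For every $\tau\in[0,T]$ there is an approximate solution with $\max\mathcal M<\mu$.

(b) There is $\tau_k\in(0,T]$ such that one exists for every $\tau<\tau_k$, and at $\tau_k$ there is an approximate solution with $\max\mathcal M=\mu$.

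*Proof.* Follow the path of problems that first takes $\tau=0$ and data $(\sigma B_k,\sigma K_k)$ with $0\le\sigma\le1$, and then increases $\tau$ to $T$. By (E), all solutions with $\psi_r\ge0$ and $\mathcal M\le\mu$ satisfy $\|\psi\|_{C^{1,\alpha}}<N_0$, for some $\alpha,N_0$ depending on $k$ and $\mu$.

Let $\mathcal O$ be the relatively open set of pairs (parameter, $\psi$) with $\psi$ periodic, $\|\psi\|_{C^{1,\alpha}}<N_0$, $\min\psi_r>0$ and $\max\mathcal M<\mu$. On $\overline{\mathcal O}$, freeze the coefficients and the right side of (2.4) at $\psi$, and solve the linear Dirichlet problem. By Schauder theory this defines a compact continuous map whose fixed points are smooth. By Lemma 1, a fixed point on $\partial\mathcal O$ has $\max\mathcal M=\mu$, and hence $\tau>0$.

At the start of the path the map is constant. Its value solves $\Delta\psi-\psi_r/r=0$. Then $u=\psi_r/r$ solves $\Delta u+u_r/r=0$ and is positive on the boundary by Hopf's lemma, so it is positive everywhere. The Leray–Schauder degree is therefore $1$. It remains $1$ until the first parameter, if any, at which a fixed point lies on $\partial\mathcal O$. ∎

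## 3. Estimates independent of the regularization

In this section $\psi$ is an approximate solution with $0<\tau<1$ and $\mathcal M\le\mu<1$. Constants depend only on $\gamma,f,\mu$ and the upstream profiles. The exponent $\alpha\in(0,\frac12]$ may decrease from line to line.

**Lemma 3 (the wall).** Let $d=f_k(x)-r$. Then $C^{-1}d\le\bar m-\psi\le Cd$. There is $d_1>0$ such that on $\{d\le2d_1\}$ we have $\psi>\bar m-\delta_0$, $C^{-1}\le q\le C$, and uniform $C^\alpha$ bounds for $\nabla\psi$ and $h$.

*Proof.* Put $\chi=\bar m-\psi$. Then $\mathcal A\chi\ge0$, and by (2.5), $\mathcal A\chi\le C_0\chi$ where $\chi\le\delta_0$. For large $\lambda$, the function $1-e^{-\lambda d}$ is a supersolution of $\mathcal A$ on $\{d\le\frac12\inf f\}$. This gives $\chi\le Cd$.

The first-order term of $\mathcal Ad$ is positive. So for large $\lambda$, the function $\varphi=\delta(e^{\lambda d}-1)$ satisfies $\mathcal A\varphi\ge C_0\varphi$ in all of $\Omega_k$. Choose $\delta$ so that $\varphi<\delta_0$. A negative minimum of $\chi-\varphi$ would be interior, and there $0\le\mathcal A(\chi-\varphi)\le C_0(\chi-\varphi)<0$. Hence $\chi\ge\varphi\ge C^{-1}d$.

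It follows that $\mathcal A\psi$ is bounded in a fixed neighborhood of the wall, and that $|\nabla\psi|\ge C^{-1}$ on the wall. The remaining claims follow from (E) and (2.1). ∎

Let $\mathbf t=(\cos\theta,\sin\theta)$ and $\mathbf n=(-\sin\theta,\cos\theta)=\nabla\psi/|\nabla\psi|$. Subscripts $t,n$ denote derivatives in these directions. Note that $\operatorname{div}\mathbf t=\theta_n$ and $\operatorname{div}\mathbf n=-\theta_t$. Set
$$
\omega=-\frac{g|\nabla\psi|}{q^2},\qquad \omega_1=\frac{K_k'|\nabla\psi|}{r^2q^2}.
$$
These quantities have no uniform bound, but (H1) gives $0\le\omega_1\le\omega$.

Define $X$ by the first identity below. The second then follows from (2.1):
$$
\nabla h=\frac{w^2}r\mathbf e_r+q^2X,\qquad\nabla\log q=-\omega\,\mathbf n-X. \tag{3.1}
$$
The normal momentum equation $q^2\theta_t+h_n=w^2\cos\theta/r$ and the continuity equation $\operatorname{div}(r\rho q\mathbf t)=0$ give
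$$
X=\beta\Big(\theta_n+(1+W)\frac{\sin\theta}r\Big)\mathbf t-\theta_t\,\mathbf n. \tag{3.2}
$$
Let $A=\mathbf t\otimes\mathbf t+\beta\,\mathbf n\otimes\mathbf n$ and $\mathcal L\varphi=q^{-2}\operatorname{div}(q^2A\nabla\varphi)$.

**Lemma 4 (the angle equation).** We have
$$
\mathcal L\varphi=A:D^2\varphi-2\beta^2\omega\,\varphi_n+b_1\cdot\nabla\varphi,\qquad |b_1|\le C(|\nabla\theta|+r^{-1}), \tag{3.3}
$$
$$
\mathcal L\theta=c_1\sin\theta+b_2\cdot\nabla\theta,\qquad c_1\ge r^{-2}\cos\theta,\quad|b_2|\le Cr^{-1}. \tag{3.4}
$$

*Proof.* Put $Y=(\log c^2)_n=(\gamma-1)(W\cos\theta/r-M^2\theta_t)$. From (3.1) and (3.2),
$$
\frac{(q^2)_t}{q^2}=-2X\cdot\mathbf t,\qquad \frac{(q^2\beta)_n}{q^2}=\beta^2(2\theta_t-2\omega-M^2Y),\qquad W_n=2M^2\omega_1-\frac{2W\cos\theta}r-WY.
$$
The first two identities give (3.3).

Take the curl of the first identity in (3.1). With $\Phi=q^2\beta(1+W)$, this gives
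$$
\operatorname{div}(q^2A\nabla\theta)+\operatorname{div}\Big(\Phi\frac{\sin\theta}r\mathbf n\Big)=\partial_x\frac{w^2}r=-2q^2\omega_1\frac{\sin\theta}r .
$$
The second divergence equals
$$\frac{\sin\theta}r\Phi_n-\Phi\frac{\sin\theta\cos\theta}{r^2}+\frac\Phi r(\theta_n\cos\theta-\theta_t\sin\theta).$$
Substituting $\Phi_n$, we obtain (3.4) with
$$
c_1=\frac{2\beta^2(1+W)\omega-2\beta\omega_1}r+\frac{\beta\cos\theta}{r^2}\Big[1+3W+(\gamma-1)W\big(W+\beta M^2(1+W)\big)\Big].
$$
The first term is nonnegative because $\omega_1\le\omega$. ∎

**Lemma 5 (angle bounds).** For some $\kappa>0$,
$$
|\theta|\le\theta_0,\qquad|\theta|\le C(r-\varepsilon)^\alpha,\qquad|\theta(x_0,r)|\le C\sup_x|f_k'(x)|e^{-\kappa|x-x_0|}.
$$

*Proof.* We have $\theta=0$ on $r=\varepsilon$ and $\theta=\arctan f_k'$ on the wall. Since $|\theta|<\pi/2$, the first bound follows from (3.4) and the maximum principle.

Let $\varphi>0$ satisfy $\varphi_n\ge0$, and suppose that $|\theta|/\varphi$ has a positive interior maximum. We may assume $\theta>0$ there. At that point
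$$\nabla\theta=\theta\,\nabla\log\varphi,\qquad D^2\theta\le\theta\,D^2\varphi/\varphi,\qquad \omega\theta_n\ge0.$$
So (3.3), (3.4) and Young's inequality give
$$
\frac1{Cr^2}\le A:D^2\log\varphi+C|\nabla\log\varphi|^2. \tag{3.5}
$$

For $\varphi=(r-\varepsilon)^\alpha$, the right side is at most $(C\alpha^2-\alpha)(r-\varepsilon)^{-2}$, which is negative for small $\alpha$. Also $\theta/\varphi\to0$ as $r\downarrow\varepsilon$. So the maximum of $|\theta|/\varphi$ is attained on the wall, which proves the second bound.

Put $L=\max(1,\tan\theta_0)$ and $\varphi=e^{\kappa Lr}\cosh\kappa(x-x_0)$. Then $\varphi_n\ge0$, and the right side of (3.5) is at most $C\kappa^2$. Thus (3.5) fails for small $\kappa$, which proves the third bound. ∎

The next lemma is the main estimate. It is a version of Morrey's Dirichlet growth argument with the possibly degenerate weight $q^2$. The sign of $\omega$ takes the place of a weighted Poincaré inequality. We use the rhombi
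$$G_s(z_0)=\{L|x-x_0|+|r-r_0|<s\},\qquad z_0=(x_0,r_0).$$

**Lemma 6.** We have $V\le C$ and $\|h\|_{C^\alpha(\overline\Omega_k)}\le C$. If $d(z_0)\ge d_1/2$ and $s\le(r_0-\varepsilon)/C$, then
$$
\int_{G_s(z_0)}q^2|\nabla\theta|^2\le Cs^{2\alpha}. \tag{3.6}
$$

*Proof.* Let $N=1+\max V$. Then $\psi\le CNr^2$, so $|w|\le CNr$ by (2.5). Let $s_0=(r_0-\varepsilon)/C$, with $C$ so large that $s_0\le1$, $4s_0\le r_0$ and $G_{2s_0}\subset\Omega_k$. Put $E(s)=\int_{G_s}q^2|\nabla\theta|^2$.

*Step 1: the initial scale.* Multiply (3.4) by $q^2\theta\zeta^2$, where $\zeta$ is a cutoff for $G_{s_0}$ in $G_{2s_0}$, and integrate. The term with $c_1$ has a favorable sign, and $|\theta|\le Cs_0^\alpha$ on $G_{2s_0}$. Hence
$$E(s_0)\le C\int q^2\theta^2\big(|\nabla\zeta|^2+\zeta^2r^{-2}\big)\le CN^2s_0^{2\alpha}. \tag{3.7}$$

*Step 2: a Jacobian identity.* Let $s\le s_0$. By (3.1) and (3.2),
$$
h_x\theta_r-h_r\theta_x=q^2(\theta_t^2+\beta\theta_n^2)+q^2\beta(1+W)\frac{\sin\theta}r\theta_n-\frac{w^2}r\theta_x .
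$$
Integrate over $G_s$. Since $|\theta|/r\le Cs^{\alpha-1}$, the middle term contributes at most $\frac12E(s)+CN^2s^{2\alpha}$ in absolute value.

Integrate the last term by parts in $x$. We have $w^2/r\le CN^2$. Because $K_k$ is monotone, we also have
$$|\partial_x(w^2/r)|\le2Lr^{-3}\,\partial_r\big(K_k(\psi)\big).$$
The integral of the right side over a vertical section of $G_s$ is at most $CN^2$. So the last term contributes at most $CN^2s$. Therefore
$$
E(s)\le2\Big|\oint_{\partial G_s}h\,d\theta\Big|+CN^2s^{2\alpha}. \tag{3.8}
$$

*Step 3: the boundary integral.* Put
$$\ell=\oint_{\partial G_s}q\,(|X|+|\nabla\theta|)\le C\oint_{\partial G_s}q|\nabla\theta|+CNs^\alpha.$$
Traverse either half of $\partial G_s$ from the top vertex to the bottom vertex. Since $|\tan\theta|\le L$, we have $\mathbf n\cdot dz\le0$ along this path. Since $\omega\ge0$, (3.1) gives $dq\ge-q|X|\,|dz|$. Consequently
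$$
q(z')\le q(z)+\ell\quad\text{whenever $z'$ precedes $z$.} \tag{3.9}
$$

Along the path write $h-h(\text{top})=h_1+h_2$, where $dh_1=(w^2/r)\,dr$, $dh_2=q^2X\cdot dz$, and both vanish at the top. The total variation of $h_1$ is at most $CN^2s$. As $\theta$ is bounded, integration by parts gives $|\int h_1\,d\theta|\le CN^2s$.

Split the path at the last point where $q\le\ell$, or at the top if there is no such point.

- On the first part, $q\le2\ell$ by (3.9). So $h_2$ has variation at most $2\ell^2$, and integration by parts gives $|\int h_2\,d\theta|\le C\ell^2$.
- On the second part, $q\ge\ell$, and (3.9) gives $|h_2|\le(q+\ell)\ell\le2q\ell$. So $|\int h_2\,d\theta|\le2\ell^2$.

Thus $|\oint h\,d\theta|\le C\ell^2+CN^2s$. By (3.8), the Cauchy–Schwarz inequality and the coarea formula,
$$E(s)\le C_1sE'(s)+CN^2s^{2\alpha}.$$
Decrease $\alpha$ so that $2\alpha<1/C_1$. Integrating this inequality and using (3.7), we get $E(s)\le CN^2s^{2\alpha}$.

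*Step 4: the bound on $N$.* By (3.1), $\int_{G_s}|\nabla h|^2\le CN^4s^{2\alpha}$. Morrey's lemma [9, Theorem 7.19] gives
$$|h(z)-h(z_0)|\le CN^2|z-z_0|^\alpha\quad\text{if } d(z_0)\ge d_1\text{ and }|z-z_0|\le(r_0-\varepsilon)/C.$$
Sum this over dyadic vertical steps near $r=\varepsilon$, and use Lemma 3 near the wall. This yields $[h]_{C^\alpha(\overline\Omega_k)}\le CN^2$.

Now $V^2=2(B_k-h)$ and $B_k$ is bounded. If $N$ is large, then $V\ge N/2$ within a fixed distance of a maximum point of $V$. That region contains a vertical segment of length $C^{-1}$ on which $r\ge C^{-1}$. On this segment $|w|\le C$, so $u\ge C^{-1}N-C$. Since $\int r\rho u\,dr=\bar m$ on each cross-section, $N\le C$. ∎

**Lemma 7 (the axis).** $C^{-1}(r^2-\varepsilon^2)\le\psi\le Cr^2$.

*Proof.* Lemma 6 gives the upper bound, and also $W\le Cr^2$. By Lemma 5,
$$\frac{1+W}{1-M^2\sin^2\theta}\le1+C_2r^\alpha.$$
Define $\varphi(r)$ by $\varphi(\varepsilon)=0$ and $\varphi'=\delta r\exp(C_2r^\alpha/\alpha)$. Then
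$$\mathcal A\varphi=(1-M^2\sin^2\theta)\varphi''-(1+W)\varphi'/r\ge0\ge\mathcal A\psi.$$
For a fixed small $\delta$ we have $\varphi\le\psi$ on $\partial\Omega_k$, and hence in $\Omega_k$. ∎

## 4. Convexity and uniqueness

Fix $\tau\in(0,1)$. Let
$$P(h)=\frac1{\gamma\tau}\big(1+(\gamma-1)\tau h\big)_+^{\gamma/(\gamma-1)}.$$
This is a convex nondecreasing $C^1$ function, and $p=P(h)$, $\rho=P'(h)$, $\rho/c^2=P''(h)$.

Write the stream surfaces as $r=R(x,m)$, and put $y=\log R$, $\xi=y_x$, $\eta=y_m$. For the moment fix $m$, so that $B$ and $K$ are constants. A point $(y,\xi,\eta)$ with $\eta>0$ determines
$$
a=e^{2y}\eta,\qquad b=\tan\theta=e^y\xi,\qquad j=\frac{\sqrt{1+b^2}}a,\qquad w^2=2Ke^{-2y},\qquad H=B-\frac{w^2}2 .
$$
In a flow, $a=1/(\rho u)$, $j=\rho q$ and $H=h+q^2/2$.

Let $\rho_*,c_*$ be the density and speed of the state with Bernoulli constant $B$ and $V=c$. Define
$$\Lambda=\frac{\sqrt{j^2+\rho_*^2w^2}}{\rho_*c_*}.$$
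At $\rho=\rho_*$, the left side of Bernoulli's law $h+j^2/(2\rho^2)+w^2/2=B$ equals $B-c_*^2(1-\Lambda^2)/2$. So if $\Lambda<1$ there is a root $\rho>\rho_*$, that is, a state with $\mathcal M<1$. Conversely, any such state has $\rho>\rho_*$ and $c>c_*$, and hence
$$
\mathcal M\le\Lambda\le\frac{\rho V}{\rho_*c_*}=J(\mathcal M)<1. \tag{4.1}
$$
On $\{\Lambda<1\}$ define the smooth function
$$F(y,\xi,\eta)=a\,\big(p+\rho q^2-P(H)\big).$$
Put $\rho_0=P'(H)$. Since $d(p+\rho q^2)=q\,dj+\rho\,dH$, the derivatives of $F$ as a function of $(a,b,H)$ are
$$
F_a=p-P(H),\qquad F_b=v,\qquad F_H=a(\rho-\rho_0). \tag{4.2}
$$

**Lemma 8.** The set $\mathcal C=\{\Lambda<1,\ \Lambda\le2\cos\theta\}$ is convex in $(y,\xi,\eta)$, and $D^2F$ is positive definite on it.

*Proof.* Dots denote derivatives along a straight line in $(y,\xi,\eta)$. Put $Z=\dot y$, $T=\dot\theta$ and $D=\dot a/a$. Then
$$
\dot b=(1+b^2)T,\quad\ddot b=2Z\dot b-bZ^2,\quad\ddot a=4aZ(D-Z),\quad\dot H=w^2Z,\quad\ddot H=-2w^2Z^2. \tag{4.3}
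$$

*The set.* The nonnegative functions
$$\frac j{\cos\theta}=\frac{e^{-2y}+\xi^2}\eta,\qquad\frac{|w|}{\cos\theta}=\sqrt{2K}\sqrt{e^{-2y}+\xi^2}$$
are convex. Hence $\Lambda/\cos\theta$ is convex, and $\Lambda\le2\cos\theta$ on any segment with endpoints in $\mathcal C$.

Suppose that $\Lambda$ has maximum $\Lambda_0\ge1$ on such a segment. The maximum is attained at an interior point, where $b^2\le3$. Near that point, $\Lambda\le\Lambda_0$ means
$$\Gamma(y,\xi):=\frac{e^{-2y}\sqrt{1+b^2}}{\rho_*\sqrt{\Lambda_0^2c_*^2-w^2}}\le\eta .$$
So $\Gamma-\eta$ has a local maximum there. With $\sigma=w^2/(\Lambda_0^2c_*^2-w^2)$, (4.3) gives
$$(\log\Gamma)^{\cdot}=bT-(2+\sigma)Z,\qquad(\log\Gamma)^{\cdot\cdot}=(1-b^2)T^2+2bZT+\big(2\sigma(1+\sigma)-\sin^2\theta\big)Z^2.$$
Therefore
$$\ddot\Gamma/\Gamma=\big(T-(1+\sigma)bZ\big)^2+\big(\cos^2\theta+(1+\sigma)^2(3-b^2)\big)Z^2 .$$
At the maximum this forces $Z=T=0$. Then only $\eta$ varies along the segment, so $\Lambda$ is monotone on it. This contradicts $\Lambda<1$ at both endpoints.

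*The Hessian.* Put
$$Q=\frac{\dot q}q,\qquad\delta=\frac{(\rho_0-\rho)w^2}{\rho q^2},\qquad\lambda=\frac{2(P(H)-p)}{\rho q^2}+\delta .$$
Bernoulli's law gives $\dot\rho/\rho=WZ-M^2Q$. Since $a=1/(\rho q\cos\theta)$,
$$D=-(1-M^2)Q-WZ+bT.$$
The sound speed increases with $h$, so $P''(H)\le\rho_0/c^2$. From (4.2) and (4.3) we obtain
$$
\frac{\dot F_a\dot a}{a\rho q^2}=-(Q+\delta Z)D,\qquad\frac{\dot F_b\dot b}{a\rho q^2}=(bQ+T)T,\qquad\frac{\dot F_H\dot H}{a\rho q^2}\ge-\delta DZ-WQZ-\delta WZ^2,
$$
$$
\frac{F_a\ddot a+F_b\ddot b+F_H\ddot H}{a\rho q^2}=-2(\lambda-\delta)Z(D-Z)+2bZT-Z^2\sin^2\theta+2\delta Z^2 .
$$
Add these, substitute $D$, and complete the squares:
$$
\frac{\ddot F}{a\rho q^2}\ge(1-M^2)(Q+\lambda Z)^2+\big(T-(\lambda-1)bZ\big)^2+\Big[\cos^2\theta+\lambda^2M^2+(2\lambda-\delta)W-\frac{(\lambda-1)^2}{\cos^2\theta}\Big]Z^2. \tag{4.4}
$$

For $0\le s\le1$,
$$1\le\frac{P'(h+sq^2/2)}\rho=\Big(1+\frac{\gamma-1}2sM^2\Big)^{\frac1{\gamma-1}}\le e^{sM^2/2}\le1+\frac23sM^2 .$$
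Hence $0\le\delta\le\frac23W$ and $1+\delta\le\lambda\le1+I/3$, where $I=M^2+2W$. On $\mathcal C$, (4.1) gives $I\le2\mathcal M^2\le8\cos^2\theta$. So the bracket in (4.4) is at least
$$\cos^2\theta+I-\frac{I^2}{9\cos^2\theta}\ge\cos^2\theta.$$
Thus $\ddot F>0$ unless $Z=Q=T=0$, and in that case the direction of the line is zero. ∎

**Proposition 9.** Consider two bounded axisymmetric weak solutions in the same nozzle, with $p=\rho^\gamma/(\gamma\tau)$, the slip condition, and the same data $\bar m,B,K$. Suppose that for both:

- $\rho$ and $u$ have positive lower bounds;
- $\mathcal M<1$ and $J(\mathcal M)\le2\cos\theta$ a.e.;
- $v\to0$ in $L^1$ on unit slabs at both ends.

Then they have the same $\psi$ and $\rho$.

*Proof.* Mark the second solution by a tilde. Both $R^2$ and $\tilde R^2$ are comparable to $m$. So $Z=\tilde y-y$ is bounded, is locally Lipschitz for $m>0$, and vanishes at $m=\bar m$. By (4.1), $\mathbf y=(y,y_x,y_m)$ and $\tilde{\mathbf y}$ lie in $\mathcal C$ a.e.

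Let $\varphi$ be Lipschitz, compactly supported in $\mathbb R\times(0,\bar m]$, and zero at $m=\bar m$. Test the radial momentum equation
$$\partial_x(r\rho uv)+\partial_r(r\rho v^2)+rp_r=\rho w^2$$
with $R\varphi$. Since $dx\,dm=r\rho u\,dx\,dr$, we get
$$\iint \Big(v(R\varphi)_x+p(R^2\varphi)_m+a\rho w^2\varphi\Big)\,dx\,dm=0.$$
By (4.2) this can be written as
$$
\iint DF(\mathbf y)\cdot(\varphi,\varphi_x,\varphi_m)+\mathcal R[R;\varphi]=0, \tag{4.5}
$$
where, with $H=B-K/R^2$,
$$\mathcal R[R;\varphi]=\iint \Big(P(H)(R^2\varphi)_m+2KP'(H)\frac{R_m}R\varphi\Big).$$

If $B$ and $K$ are smooth, integration by parts gives
$$\mathcal R[R;\varphi]=\iint P'(B-K/R^2)\,(K'-R^2B')\,\varphi .$$
By (H1), the coefficient of $\varphi$ is nondecreasing in $R$. Hence for every cutoff $\zeta\ge0$,
$$\mathcal R[\tilde R;\zeta Z]\ge\mathcal R[R;\zeta Z].$$
The definition of $\mathcal R$ contains no derivative of $B$ or $K$. So this inequality extends to our discontinuous data: mollify $B,K$ with $R,\tilde R$ fixed, and use dominated convergence.

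Subtract the two identities (4.5) with $\varphi=\zeta Z$. Since $F_\xi=Rv$ and $|F_\eta|\le CR^2\le Cm$,
$$
\iint\zeta\,\big(DF(\tilde{\mathbf y})-DF(\mathbf y)\big)\cdot(\tilde{\mathbf y}-\mathbf y)\le C\iint\Big((|v|+|\tilde v|)|\zeta_x|+m|\zeta_m|\Big) .
$$
Take $\zeta=\zeta_1(x)\zeta_2(m)$. Here $\zeta_2$ rises from $0$ to $1$ on $[s,2s]$, and $\zeta_1$ falls from $1$ to $0$ on $l\le|x|\le l+1$. Let $s\to0$ and then $l\to\infty$. The right side tends to zero. By Lemma 8, $\tilde{\mathbf y}=\mathbf y$ a.e. ∎

## 5. Passage to the limit

**Proposition 10.** Let $\psi_k$ be approximate solutions along a sequence $k\to\infty$, with parameters $\tau_k\to\tau\in(0,1)$ and $\max\mathcal M_k\to\nu<1$. Then a subsequence converges to an admissible flow with $M_\infty=\sqrt\tau$, with properties 1–4 of Theorem 1, and with $\sup\mathcal M=\nu$. In particular, $\nu\ge\sqrt\tau$.

*Proof.* We also consider translates by $x_k\in[-k,k]$, where either $x_k=0$ or $x_k\to\pm\infty$. The limit domain $\Omega$ is $\{0<r<f(x)\}$ in the first case and $\{0<r<f(\pm\infty)\}$ in the second. Steps 1–4 apply to both.

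By Lemma 6, a subsequence of the translated $(\psi_k,h_k,\rho_k)$ converges locally uniformly, up to the boundary, to a limit $(\psi,h,\rho)$. The function $\psi$ is Lipschitz with $|\psi_x|\le\psi_r\tan\theta_0$, and $h,\rho\in C^\alpha(\overline\Omega)$. By Lemmas 3 and 7, $0<\psi<\bar m$ in $\Omega$. From (2.2),
$$
\operatorname{div}\frac{\nabla\psi}{r\rho}\le0\quad\text{weakly in }\Omega. \tag{5.1}
$$

*Step 1: level sets.* For $z_0\in\Omega$, we have $\psi\ge\psi(z_0)$ on the connected set $\Omega\cap\{r-r_0>L|x-x_0|\}$. This set reaches the wall, where $\psi=\bar m$. By (5.1) and the strong maximum principle [9, Theorem 8.19], the inequality is strict.

So $\psi$ is strictly increasing in $r$, and each level set is a Lipschitz graph. Let $r=R_i(x)$ be the level $\psi=m_i$. By the Lipschitz bound on $\psi$, these graphs keep a fixed distance from one another, from the axis and from the wall.

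*Step 2: inside the layers.* On compact subsets of an open layer, $B_k$ and $K_k$ are bounded in $C^2$ on the range of $\psi_k$. By (E) and Schauder estimates, $\psi_k\to\psi$ in $C^2_{\rm loc}$. So (2.1) and (2.2) hold classically there.

The coefficients in (2.6) are locally bounded, uniformly in $k$. The weak Harnack inequality [9, Theorem 9.22] for $\partial_r\psi_k$ therefore passes to the limit. Since $\psi_r\not\equiv0$ in the layer, $\psi_r>0$ throughout it.

*Step 3: the sheets.* Off the sheets,
$$
q^2=2\big(B(\psi)-K(\psi)/r^2-h\big). \tag{5.2}
$$
Since $h$ is continuous, $q$ has one-sided limits on the $i$-th sheet, and
$$q_{\rm in}^2-q_{\rm out}^2=2\big(B(m_i-)-B(m_i+)\big)+\frac2{r^2}\big(K(m_i+)-K(m_i-)\big)\ge C^{-1}.$$
The last inequality holds by (H1) and because $\bar u$ jumps at $r_i$. Hence $q\ge C^{-1}$ in a strip of fixed width on the inner side of the sheet.

By (3.6) and Fatou's lemma, $\int|\nabla\theta|^2\le Cs^{2\alpha}$ over the intersection of this strip with any small ball of radius $s$. Flatten the Lipschitz graph, reflect, and apply Morrey's lemma. This shows that $\theta$ is uniformly $C^\alpha$ up to the sheet from the inner side. The level curves $\psi=m$ have slope $\tan\theta$ and converge to the sheet as $m\uparrow m_i$. Therefore $R_i\in C^{1,\alpha}(\mathbb R)$.

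On the outer side, (2.2) is now an equation with a $C^\alpha$ coefficient and a bounded right side, with constant data on a $C^{1,\alpha}$ boundary. By [9, Corollary 8.36], $\psi$ is $C^{1,\alpha}$ up to the sheet. By (FG), $\psi_r>0$ there. So the slower stream does not stagnate on the sheet either.

*Step 4: the wall and the axis.* Lemma 3 gives continuity of the flow and $u>0$ up to the wall. At the axis, $w\to0$ and $\theta\to0$, and $q$ is continuous by (5.2). By Lemma 7,
$$u(x,0)=\lim_{r\to0}\frac{2\psi}{\rho r^2}>0.$$

Define $w$, including its sign, by transporting $r\bar w$ along streamlines. The flow solves (1.1) in each layer off the axis. It is tangent to the sheets and the wall, and its pressure is continuous. It is bounded, so the axis, which has codimension two, is removable. Thus it is a weak solution with the slip condition, and $u>0$ on the closure of each layer.

*Step 5: the far fields.* If $x_k\to\pm\infty$, Lemma 5 gives $\theta\equiv0$, so the limit is columnar. By Step 4 it has $\inf u>0$. Proposition 9, applied in the straight pipe, shows that this limit $(\psi_\pm,h_\pm)$ is independent of the sequence. At $-\infty$ it shows that the limit is the prescribed upstream state. That state is subsonic, because (H1) makes its Mach number largest on the axis.

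It follows that for each $\delta>0$ there is $l$ such that, for all large $k$,
$$|\psi_k-\psi_\pm|+|h_k-h_\pm|<\delta\quad\text{for } l\le\pm x\le k.$$
Otherwise a sequence of translates would have a different limit.

Hence the untranslated limit satisfies $(\psi,h)\to(\psi_\pm,h_\pm)$ uniformly as $x\to\pm\infty$. Also $\theta\to0$ uniformly, by Lemma 5. Together with (5.2) and Step 4, this proves property 4, $R_i(-\infty)=r_i$ and $\inf u>0$.

*Step 6: the Mach number.* By Step 2, $\sup\mathcal M\le\nu$. For the reverse inequality, let $z_k$ be a maximum point of $\mathcal M_k$. The approximate problem is periodic and invariant under reflection about $x=k$. Reflecting $\psi_k$ at the outset if necessary, we may assume that $z_k$ has abscissa in $[-k,k]$.

Along a subsequence, and after translation if the abscissas are unbounded, $z_k\to z\in\overline\Omega$. We have
$$\mathcal M_k^2=\frac{2\tau_k\,(B_k(\psi_k)-h_k)}{1+(\gamma-1)\tau_kh_k}.$$
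By monotonicity, $\limsup B_k(\psi_k(z_k))\le B(\psi(z)-)$, where $B(0-)=B(0)$. So $\nu$ is at most the limiting Mach number at $z$, taken from the inner side if $z$ lies on a sheet. This is a value of the Mach number of the nozzle flow or of one of its far-field limits. In both cases it is at most $\sup\mathcal M$. ∎

## 6. Proofs of the theorems

**Theorem 1.** Fix $\mu$, choose $T\in(\mu^2,1)$, and apply Lemma 2. If alternative (a) held for infinitely many $k$, Proposition 10 at $\tau=T$ would give $\sqrt T\le\mu$. So (b) holds for all large $k$.

By Lemma 6, $\mu^2=\max\mathcal M_k^2\le C\tau_k$. A subsequence of $\tau_k$ therefore converges to some $\tau(\mu)\in(0,T]$. Proposition 10 gives a flow at $\tau(\mu)$ with $\sup\mathcal M=\mu$, and shows that $\tau(\mu)\le\mu^2$. It also gives a flow with $\sup\mathcal M\le\mu$ for each $\tau\in(0,\tau(\mu))$. Set $M(\mu)=\sqrt{\tau(\mu)}$ and undo the substitution of Section 2. ∎

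**Theorem 2.** By Section 2, two such flows reduce to flows with the same $\bar m,B,K$. Proposition 9 shows that $\psi$ and $\rho$ agree. The swirl and the entropy are prescribed functions of $\psi$ and $r$, so the flows coincide. ∎

**Theorem 3.** Let $\Sigma\subset(0,1)^2$ be the set of limits of $(\tau_k,\max\mathcal M_k)$ along sequences of approximate solutions with $k\to\infty$. It is relatively closed by a diagonal argument. By Proposition 10, each point of $\Sigma$ is realized by an admissible flow with $|\theta|\le\theta_0\le60^\circ$. By Theorem 2, $\Sigma$ is the graph of a function $\nu(\tau)\ge\sqrt\tau$.

The proof of Theorem 1 shows that $\nu\le\mu$ on $(0,\tau(\mu)]$ and $\nu(\tau(\mu))=\mu$. Hence $\tau(\mu)$ is strictly increasing. Let $\tau_c=\lim_{\mu\uparrow1}\tau(\mu)$.

On $(0,\tau_c)$, the function $\nu$ has a closed graph and stays locally in a compact subset of $(0,1)$. So it is continuous there. Moreover $\limsup_{\tau\uparrow\tau_c}\nu=1$.

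Suppose that $\liminf_{\tau\uparrow\tau_c}\nu<1$. Then $\tau_c<1$, because $\nu\ge\sqrt\tau$. By the intermediate value theorem and closedness, $\Sigma$ contains a vertical segment over $\tau_c$. This is impossible, since $\Sigma$ is a graph. Therefore $\nu\to1$ as $\tau\uparrow\tau_c$, and we take $M_c=\sqrt{\tau_c}$. ∎
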